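# A Diophantine shortcut to Takens' last problem near heteroclinic cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labouriau and Rodrigues proved that a generic unfolding of an attracting cycle of periodic orbits in $\mathbb R^3$ has parameter intervals on which the vector field is a $C^2$ limit of fields with an open set of historic orbits. Their proof rests on the 65-page work of Kiriki and Soma. We give a short direct proof that does not use that work. An irrational rotation supplies infinitely many well-separated near-tangencies, one explicit perturbation joins them into an orbit, and a $2\times2$ matrix product shows that a disc follows this orbit.

## 1. Background and results

An orbit is *historic* if the time average of some continuous function along it diverges. Takens [T] asked for persistent classes of systems whose historic orbits have positive Lebesgue measure. Let $\mathcal H$ be the set of $C^\infty$ vector fields with a non-empty open set of points whose forward orbits are bounded and historic.

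Labouriau and Rodrigues [LR] study $C^2$ families $f_\lambda$ of vector fields in $\mathbb R^3$, with $\lambda\ge0$ small, that satisfy the following conditions. These are their (P1)–(P5) together with their convention for the transition maps [LR, §4.3].

- **(H1)** There are periodic orbits $P_a$, $a\in\mathbb Z/k$, with multipliers $e^{-c_a}$ and $e^{e_a}$, where $c_a>e_a>0$.
- **(H2)** At $\lambda=0$, a branch of $W^u(P_a)$ coincides with a branch of $W^s(P_{a+1})$. These cylinders form a cycle that attracts the orbits on one side of it. The two ends of each cylinder turn in the same sense.
- **(H3)** For $\lambda>0$, the two branches cut a cross-section in closed curves that meet at exactly two points, transversally.

We work in a fixed closed ball around the cycle. Closures and interiors of sets of vector fields refer to the $C^2$ norm there.

A saddle is *dissipative* if the product of its multipliers has modulus less than 1. A *horseshoe* is the suspension of a Cantor basic set of a return map. Let $\mathcal T$ be the set of fields with a horseshoe that contains a dissipative saddle and has an unstable leaf tangent to a stable leaf. Its interior $\mathcal N$ is the *Newhouse domain*. A tangency in a family is *non-degenerate* if it is quadratic and unfolds with non-zero speed.

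**Theorem 1.** *Let $(f_\lambda)$ satisfy (H1)–(H3).*

*(a) If the tangencies of invariant manifolds of periodic orbits that occur for $\lambda>0$ are non-degenerate, then there are disjoint open intervals accumulating at $0$ on which $f_\lambda\in\mathcal N\subset\overline{\mathcal H}$.*

*(b) Without any genericity assumption, $f_{\lambda_i}\in\overline{\mathcal N}\subset\overline{\mathcal H}$ for some sequence $\lambda_i\downarrow0$.*

*(c) The conclusion of (a) holds for an open and dense set of families, in the Whitney $C^2$ topology over $\lambda>0$.*

Part (a) is the main theorem of [LR] (Theorem 12 of the arXiv version), with its genericity assumption made explicit. It is announced there for a "generic one-parameter family" and stated for a set $\mathcal C$ of "generic unfoldings". That set is defined by an inequality between splitting sizes, which we do not need. The proof in [LR] also uses that the tangencies are non-degenerate, without deriving this from the inequality. For families all of whose tangencies are degenerate, we obtain (b) but no intervals. The argument of [LR] does not give intervals for them either.

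The substance of Theorem 1 is the following result.

**Theorem 2.** *Every $C^\infty$ field in $\mathcal T$ is a $C^\infty$ limit of fields in $\mathcal H$. In particular, since smooth fields are dense, $\mathcal N\subset\overline{\mathcal H}$.*

### Previous proofs

Colli and Vargas [CV] built historic domains for a thick affine horseshoe. Kiriki and Soma [KS] treated general Newhouse domains in $C^r$, $2\le r<\infty$. They use Hénon-like renormalisation, bounded distortion, linking lemmas for thick Cantor sets and a nonlinear rectangle lemma. This is the result that [LR] quotes, and later work also builds on it [Ba, KLNS]. Berger and Biebler [BB] gave a second long proof, by multi-renormalisation in five-parameter families, which also covers the $C^\infty$ and analytic cases. I know of no other proof for general Newhouse domains; see also the survey [Be].

### What is new

The proof of Theorem 2 uses no thickness, renormalisation or distortion estimate. It also applies to surface diffeomorphisms, and so reproves the density of historic open sets in [KS] and in the $C^\infty$ case of [BB]. The spiral analysis of [LR] is replaced by a winding-number argument.

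Chaining near-tangencies by disjoint bump perturbations is the idea of [CV]. The use of the ratio of logarithms of the multipliers to produce secondary tangencies goes back to [GS, GTS], and the contraction in §2.4 is the one behind the sinks of [GS]. The new step is to make this ratio Diophantine. This gives near-tangencies that are far apart and whose orbits have slowly growing length, so that crude estimates suffice.

### Quoted results

We use invariant manifolds, the inclination lemma and basic facts on horseshoes [PT], and two classical theorems.

**Sternberg's theorem** [S]. *A $C^\infty$ planar diffeomorphism is $C^\infty$ conjugate to its linear part near a saddle with multipliers $\nu,\sigma$ if $\log|\nu|/\log|\sigma|$ is irrational.*

**Newhouse's theorem** ([N]; see also [R] and [BB, Theorem 2.16]), applied to return maps. *A family with a non-degenerate homoclinic tangency of a dissipative saddle at $\lambda_*$ meets $\mathcal N$ at parameters arbitrarily close to $\lambda_*$.*

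As in [LR], Newhouse's theorem only turns tangencies into open sets of parameters. Theorem 2 does not use it.

## 2. Proof of Theorem 2

Let $F$ be the return map of a smooth field to a section. If $h$ is a diffeomorphism of the section, supported in a fixed compact set and $C^\infty$-close to the identity, then $h\circ F$ is the return map of a $C^\infty$-close field. To see this, insert an isotopy from the identity to $h$ in a thin flow box. So it suffices to perturb return maps.

Put
$$\ell_j=\lceil e^{\sqrt j}\rceil .$$
This sequence grows faster than every power of $j$, while $\ell_{j+1}/\ell_j\to1$. The indices $i,j$ are always large, and the constants in $O(\cdot)$ and $\asymp$ do not depend on them.

### 2.1. Choosing the saddle

Let $\Lambda$ be the given horseshoe. It contains infinitely many dissipative saddles, for example those that spend most of their time near the given one.

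Only finitely many saddles in $\Lambda$ have a stable branch disjoint from $\Lambda$. Indeed, in each of finitely many local product boxes, such a periodic point lies on one of the two extreme unstable leaves, and a leaf carries at most one periodic point. So we can choose a dissipative saddle $P\subset\Lambda$ both of whose stable branches meet $\Lambda$.

The manifolds $W^u(P)$ and $W^s(P)$ are dense in the unstable and stable laminations of $\Lambda$. Hence $W^u(P)$ crosses both stable branches of $P$ transversally. Also, $W^u(P)$ and $W^s(P)$ contain pieces arbitrarily $C^1$-close to the two tangent leaves.

Make two arbitrarily small perturbations. First, near $P$, change its multipliers $\nu,\sigma$, where $|\nu|<|\sigma|^{-1}<1$, so that
$$\kappa=-\log|\nu|/\log|\sigma|$$
is a quadratic irrational. Second, near a point of the tangency, which lies outside $\Lambda$, move and bend one of the two pieces so that $P$ has a quadratic homoclinic tangency.

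From now on we use only $P$, this orbit of tangency, and a transverse homoclinic orbit through each stable branch.

By Sternberg's theorem, the local Poincaré map of $P$ is
$$L(x,y)=(\nu x,\sigma y).$$
Take as section a small square $\Sigma$, centred at $0$, whose boundary misses the chosen homoclinic orbits. The first return map $F$ equals $L$ on $\Sigma\cap L^{-1}\Sigma$. It is a smooth diffeomorphism on an open set containing $\Sigma\cap L^{-1}\Sigma$ and the chosen orbits. Write $W^u,W^s$ for the invariant manifolds of $0$.

### 2.2. Well-separated near-tangencies

**Lemma 3.** *There are points $z_j\in\Sigma$, $u_j\in W^u$, $s_j\in W^s$, constants $p,d>0$, and integers $\tau_j=C_0\ell_j$ with the following properties.*

1. *$|z_i-z_j|\ge4j^{-p}$ whenever $i\ne j$.*
2. *Both $u_j$ and $s_j$ equal $z_j+O(1/\ell_j)$. The tangent to $W^u$ at $u_j$ is parallel to the tangent to $W^s$ at $s_j$.*
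3. *The points $F^{-t}u_j$ and $F^ts_j$, $t\ge0$, lie in a fixed compact subset of the domain of $F$. For $t\geq1$ they are at distance at least $d$ from every $z_i$.*
4. *The point $a_j=F^{-\tau_j}u_j$ is on the $y$-axis, the point $b_j=F^{\tau_j}s_j$ is on the $x$-axis, and both tend to $0$.*
5. *$|F^ts_j|\ge d$ for at least $\ell_j$ times $t\in[0,\tau_j)$.*

*Proof.* **Stable arcs.** Let $(0,y_*)$ lie on one of the transverse homoclinic orbits, and let $Q$ be an iterate of $F$ sending it to the $x$-axis. Let $R$ be a small closed rectangle centred at $(0,y_*)$, crossed from left to right by an arc $\gamma_*\subset W^s$ through that point. Choose $R$ so that it contains no other point of the chosen homoclinic orbits and
$$|\sigma|^{-1}\max_R|y|<\min_R|y|.$$
Call a graph crossing $R$ from left to right *horizontal* if its slope has modulus at most $1+\max|\gamma_*'|$.

We recall Smale's construction. For large $n$, the set $R\cap(L^nQ)^{-1}R$ is a thin strip near $\gamma_*$, on which $L^nQ$ is the first return to $R$. This map pulls horizontal graphs back to horizontal graphs, because $L^{-n}$ makes them $C^1$-close to the $x$-axis. The strips are disjoint from each other and from $\gamma_*$. Fix four of them, $H_0,H_1,H_2,H_3$.

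Give $j$ the following word of length $\ell_j$:
$$3,\quad\text{the binary digits of }j,\quad 2,2,\dots,2 .$$
Consider the points whose successive visits to $R$ follow this word and then land on $\gamma_*$. They form a horizontal graph $y=\gamma_j(x)$ contained in $W^s\cap H_3$. Put $y_j=\gamma_j(0)$ and $z_j=(0,y_j)$.

The words of $i\neq j$ differ within their first $\log_2j+3$ letters. The four strips are a positive distance apart, and the return map is Lipschitz on their union. This gives property 1.

**Unstable arcs.** Let $(0,y_0)$ lie on the orbit of tangency, and let $T=(T_1,T_2)$ be an iterate of $F$ sending it to the $x$-axis. The function $\varphi(y)=T_2(0,y)$ has a zero of order exactly two at $y_0$. Since $DT$ is invertible, $\beta=\partial_xT_2(0,y_0)\ne0$.

Both stable branches are available, so one of the transverse orbits contains a point $(x_*,0)$ with $\beta x_*y_*>0$. The arc of $W^u$ through this point is a graph $x=g(y)$.

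The partial quotients of $\kappa$ are bounded, so any $\ell$ consecutive multiples of $\kappa$ are $O(1/\ell)$-dense modulo 1. Hence there are positive integers $n',m'\asymp\ell_j$ with
$$m'-\kappa n'=\frac{\log\big(y_j/(\beta x_*)\big)}{2\log|\sigma|}+O(1/\ell_j).$$
For $n=2n'$ and $m=2m'$, this says
$$\beta x_*\nu^n\sigma^m=y_j+O(1/\ell_j).\tag{1}$$

Apply $L^mTL^n$ to the graph of $g$, and consider the resulting arc
$$(\xi(y),\eta(y))=L^mT\big(\nu^ng(\sigma^{-n}y),\,y\big),\qquad |y-y_0|\le1/\ell_j .$$
Its part inside $\Sigma$ lies in $W^u$. We have $\xi=O(\nu^m)$, and Taylor's formula in $x$ gives
$$\eta(y)=\sigma^m\varphi(y)+\nu^n\sigma^m\big(\beta x_*+O(1/\ell_j)\big).$$
By (1), the height of this arc above $\gamma_j$ is
$$\Delta(y):=\eta(y)-\gamma_j(\xi(y))=\sigma^m\varphi(y)+O(1/\ell_j).$$

Suppose $\varphi\ge0$ near $y_0$; otherwise use the maximum of $\Delta$ below. At the two endpoints, $\sigma^m\varphi\asymp\sigma^m/\ell_j^2\to\infty$. So $\Delta$ attains its minimum at an interior point $\hat y$, where $\Delta=O(1/\ell_j)$ and $\Delta'=0$. These two facts give property 2 for
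$$u_j=(\xi(\hat y),\eta(\hat y)),\qquad s_j=\big(\xi(\hat y),\gamma_j(\xi(\hat y))\big).$$

**The remaining properties.** The future of $s_j$ lies in the compact set formed by $H_0,H_1,H_2$, the images of the four strips before their return to $R$, and the closure of the forward orbit of $\gamma_*$.

As $j\to\infty$, the past of $u_j$ lies in arbitrarily small neighbourhoods of another compact set. This set consists of the chosen homoclinic orbits and the segment $\{x=0,\ |y|\le|\sigma|^{-1}\max_R|y|\}$.

Both compact sets miss $H_3$, which contains every $z_i$. This proves property 3. The two half-orbits reach the axes in time $O(\ell_j)$, which gives property 4 for large $C_0$. The orbit of $s_j$ visits $R$ at least $\ell_j$ times, which gives property 5. ∎

### 2.3. The perturbation

We need only the following consequence of the chain rule.

**(E)** There is $K>0$ such that, along any orbit segment of length $t\geq1$ near the compact set of Lemma 3, the iterates up to time $t$ are defined on the disc of radius $e^{-Kt}$ about the initial point. Their first and second derivatives there are at most $e^{Kt}$. The same $K$ works for $F$, for $F^{-1}$, and for all maps $C^2$-close to $F$.

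Fix a large constant $M$, and put
$$\alpha_j=M+(\log j)\sin^2(\log j),\qquad N_j=\lceil\alpha_j\tau_j\rceil,\qquad t_j=2N_j+2\tau_j .$$
Then $N_j\ge M\tau_j$ and $t_{j+1}/t_j\to1$. The oscillation of $\alpha_j$ matters only in §2.5.

Our orbit will pass through the points
$$w_j=L^{N_{j-1}}b_{j-1}+L^{-N_j}a_j .$$
Since the $a_j$ are on the $y$-axis and the $b_j$ are on the $x$-axis,
$$a_j':=L^{N_j}w_j=a_j+O(|\sigma|^{-N_j}),\qquad b_j':=L^{-N_j}w_{j+1}=b_j+O(|\sigma|^{-N_j}).$$

By property 2, the matrix
$$B_j=DF^{\tau_j}(s_j)\,DF^{\tau_j}(a_j)$$
sends the vertical direction to the horizontal one. Let $A_j$ be the affine map that sends $F^{\tau_j}a_j'$ to $F^{-\tau_j}b_j'$ and has linear part
$$DF^{-\tau_j}(b_j')\;B_j\;DF^{\tau_j}(a_j')^{-1}.$$
With $a_j,b_j$ in place of $a_j',b_j'$, this would be the translation by $s_j-u_j$. By (E), $A_j$ differs from that translation by $O(e^{2K\tau_j}|\sigma|^{-N_j})$. For large $M$ we therefore have
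$$A_j=\mathrm{id}+O(1/\ell_j).$$

Let $\chi$ be a smooth bump function, equal to 1 on the unit disc and supported in the open disc of radius 2. Define
$$h(z)=z+\sum_{j\ge j_0}\chi\big(j^p(z-z_j)\big)\,(A_jz-z),\qquad G=h\circ F .$$
The terms have disjoint supports by property 1. The $j$-th term has $C^r$ norm $O(j^{pr}/\ell_j)$, which is summable for every $r$. So $h$ is smooth, and $h\to\mathrm{id}$ in $C^\infty$ as $j_0\to\infty$. Fix $j_0$ large.

For $j\ge j_0$, the $G$-orbit of $w_j$ runs as follows, with the number of iterates written above each arrow:
$$w_j\xrightarrow{\ N_j\ }a_j'\xrightarrow{\ \tau_j\ }F^{-\tau_j}b_j'\xrightarrow{\ \tau_j\ }b_j'\xrightarrow{\ N_j\ }w_{j+1}.\tag{2}$$
Indeed, the first and last stretches stay near $0$, where $G=L$. By (E), the middle stretches stay exponentially close to the past of $u_j$ and the future of $s_j$. So, by property 3, $h$ acts only once, at $F^{\tau_j}a_j'=z_j+O(1/\ell_j)$. Near that point $h=A_j$.

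### 2.4. A disc follows the orbit

By the choice of $A_j$,
$$DG^{t_j}(w_j)=L^{N_j}B_jL^{N_j}.$$
The lower right entry of $B_j$ vanishes, and
$$L^N\begin{pmatrix}b_{11}&b_{12}\\ b_{21}&0\end{pmatrix}L^N=\begin{pmatrix}b_{11}\nu^{2N}&b_{12}(\nu\sigma)^N\\ b_{21}(\nu\sigma)^N&0\end{pmatrix}.$$
Since $|\nu\sigma|<1$ and $M$ is large, there is a fixed $\varepsilon\in(0,K)$ with
$$\|DG^{t_j}(w_j)\|\le2e^{2K\tau_j}|\nu\sigma|^{N_j}\le e^{-\varepsilon t_j}.$$

Let $D_j$ be the open disc of radius $r_j=e^{-2Kt_j}$ about $w_j$. For $z\in D_j$, Taylor's formula and (E) give
$$|G^{t_j}z-w_{j+1}|\le e^{-\varepsilon t_j}r_j+e^{Kt_j}r_j^2\le2e^{-\varepsilon t_j}r_j<r_{j+1}.$$
The last inequality holds for all $j$ beyond some $j_1\ge j_0$, because $t_{j+1}/t_j\to1$.

Thus $G^{t_j}D_j\subset D_{j+1}$ for $j\ge j_1$. By (E), every orbit starting in $D_{j_1}$ stays within $e^{-Kt_j}$ of the orbit (2) throughout the $j$-th block.

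### 2.5. The averages diverge

Let $z\in D_{j_1}$. The sum of $|G^tz|$ over the $j$-th block is $\asymp\ell_j$. Indeed, along (2) the two linear stretches contribute $O(1)$, by geometric series. The middle has $2C_0\ell_j$ bounded terms, and at least $\ell_j$ of them exceed $d/2$ by property 5. Passing from (2) to the orbit of $z$ changes the sum by at most $t_je^{-Kt_j}$.

Now take the flow with return map $G$ and the observable $\operatorname{dist}(\cdot,P)$. Return times along our orbits are bounded above and below. The flow preserves $P$ and is bi-Lipschitz over bounded times. Hence the integral of the observable over the return starting at $G^tz$ is $\asymp|G^tz|$.

Since $t_j\asymp\alpha_j\ell_j$, the time average up to the end of block $J$ is comparable to
$$\frac{\sum_{j=j_1}^J\ell_j}{\sum_{j=j_1}^J\alpha_j\ell_j}=\frac1{\alpha_J+o(1)}.$$
The equality holds because the terms with $j<J-J^{2/3}$ contribute $o(\ell_J)$ to both sums, while $\alpha_j=\alpha_J+o(1)$ for the other terms.

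We have $\liminf\alpha_J=M$ and $\limsup\alpha_J=\infty$. So the time averages tend to $0$ along one sequence of times and stay bounded away from $0$ along another. Every point of the open set swept out by $D_{j_1}$ under the flow is therefore historic. This proves Theorem 2. ∎

For a surface diffeomorphism, take $F$ to be the first return map to a small square about a point of $P$. Nothing else changes.

## 3. Tangencies near the cycle

**Lemma 4.** *Assume (H1)–(H3). For every $\lambda_0>0$ there are $\lambda\in(0,\lambda_0]$ and $a$ such that $W^u(P_{a-1})$ is tangent to $W^s(P_{a+1})$.*

*Proof.* We may assume that $\lambda_0$ is small. Let $\Sigma_a$ be an annular section across the cylinder from $P_a$ to $P_{a+1}$. Give it an angle $\theta$ that increases in the sense of rotation, and call the attracting side "above".

Let $U_a$ and $S_a$ be the traces of $W^u(P_a)$ and $W^s(P_{a+1})$ on $\Sigma_a$. They are graphs over $\theta$ and coincide at $\lambda=0$. For $\lambda>0$, let $I_a$ be the open arc of $U_a$ above $S_a$, and let $J_a$ be the open arc of $S_a$ above $U_a$. Choose a continuous real value $\psi_a(\lambda)$ for the angle of one crossing point. On both arcs, take $\theta\in(\psi_a,\psi_a+2\pi)$.

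The passage near $P_a$ defines a map $\Phi_a$ from a collar above $S_{a-1}$, of width independent of $\lambda$, to the region above $U_a$. It turns a point $x$ through a real angle $\omega_a(x)$, continuous in $(x,\lambda)$. As $x$ approaches $S_{a-1}$, the passage time tends to infinity. So, uniformly in $\lambda$,
$$\omega_a(x)\to+\infty\quad\text{and}\quad\operatorname{dist}(\Phi_ax,U_a)\to0.\tag{3}$$

A *connection of type $(a,n)$* is a point $x\in I_{a-1}$ such that $\Phi_ax\in J_a$ and $\theta(x)+\omega_a(x)=\theta(\Phi_ax)+2\pi n$. Such a point lies in $W^u(P_{a-1})\cap W^s(P_{a+1})$ and satisfies
$$\omega_a(x)<2\pi(n+1)+\psi_a(\lambda)-\psi_{a-1}(\lambda).\tag{4}$$
By (3), the curve $\Phi_a(I_{a-1})$ spirals onto $U_a$ from above, so it crosses $J_a$. Hence at $\lambda_0$ there is, for each $a$, a connection of some type $(a,n_a)$.

Suppose that no tangency occurs in $(0,\lambda_0]$. The set of parameters in this interval with a connection of type $(a,n_a)$ is then open, by transversality. It is also closed in the interval, because (3) and (4) keep such connections away from the ends of $I_{a-1}$, locally uniformly in $\lambda$. So there is such a connection $x_a$ for every $\lambda\in(0,\lambda_0]$.

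Sum (4) around the cycle. The $\psi_a$ cancel, leaving
$$\sum_a\omega_a(x_a)<2\pi\sum_a(n_a+1).$$
As $\lambda\to0$, each $I_{a-1}$ collapses onto $S_{a-1}$. The left side therefore tends to infinity by (3), a contradiction. ∎

If the angles $\psi_a$ stay bounded, as in the conventions of [LR, §6.1], the summation is unnecessary and the senses of rotation play no role.

## 4. Proof of Theorem 1

Theorem 2 gives $\overline{\mathcal N}\subset\overline{\mathcal H}$, so it remains to locate $\mathcal N$.

**(a)** Lemma 4 gives arbitrarily small $\lambda_*>0$ at which $W^u(P_{a-1})$ is tangent to $W^s(P_{a+1})$. By hypothesis, this is a quadratic fold crossing with non-zero speed.

By (H3) and the inclination lemma, $W^s(P_{a-1})$ accumulates on $W^s(P_{a+1})$ in $C^1$, locally uniformly in $\lambda$. So the fold becomes tangent to $W^s(P_{a-1})$ at parameters arbitrarily close to $\lambda_*$. These are homoclinic tangencies of the dissipative saddle $P_{a-1}$, and they are non-degenerate by hypothesis.

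By Newhouse's theorem, the open set $\{\lambda>0:f_\lambda\in\mathcal N\}$ accumulates at $0$. It therefore contains the required intervals. This last step needs only one sequence of non-degenerate homoclinic tangencies of dissipative saddles, at parameters tending to $0$.

**(b)** Every smooth field in $\mathcal T$ lies in $\overline{\mathcal N}$. Indeed, §2.1 approximates it by a field with a quadratic homoclinic tangency of a dissipative saddle, and Newhouse's theorem applies to a non-degenerate unfolding of that field.

Suppose that $f_\lambda\notin\overline{\mathcal N}$ for all small $\lambda>0$. This property and (H1)–(H3) persist under Whitney-small changes of the family over $\lambda>0$. So we may assume that $f_\lambda$ is smooth for $\lambda>0$.

By (H3), the saddles $P_a$ lie in a common horseshoe. Lemma 4 therefore gives smooth fields $f_\lambda\in\mathcal T$ with $\lambda$ arbitrarily small. These lie in $\overline{\mathcal N}$, a contradiction.

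**(c)** Take $\lambda_i$ from (b). Choose bump functions $\chi_i(\lambda)$ with $\chi_i(\lambda_i)=1$ and disjoint supports accumulating only at $0$. If $g_i\in\mathcal N$ is close enough to $f_{\lambda_i}$, the family
$$f_\lambda+\sum_i\chi_i(\lambda)\,(g_i-f_{\lambda_i})$$
lies in any prescribed Whitney neighbourhood of $(f_\lambda)$. It belongs to $\mathcal N$ at every $\lambda_i$. This condition is Whitney-open, and it gives an interval around each $\lambda_i$. ∎

## References

[Ba] P. G. Barrientos, Historic wandering domains near cycles, *Nonlinearity* 35 (2022), 3191–3208.

[Be] P. Berger, Emergence in dynamical systems, arXiv:2609.28264.

[BB] P. Berger, S. Biebler, Emergence of wandering stable components, *J. Amer. Math. Soc.* 36 (2023), 397–482; arXiv:2001.08649.

[CV] E. Colli, E. Vargas, Non-trivial wandering domains and homoclinic bifurcations, *Ergodic Theory Dynam. Systems* 21 (2001), 1657–1681.

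[GS] N. K. Gavrilov, L. P. Shilnikov, On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve I, II, *Math. USSR Sb.* 17 (1972) and 19 (1973).

[GTS] S. Gonchenko, D. Turaev, L. Shilnikov, Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps, *Nonlinearity* 20 (2007), 241–275.

[KLNS] S. Kiriki, X. Li, Y. Nakano, T. Soma, Non-existence of Lyapunov exponents in the Newhouse domain, arXiv:2604.10913.

[KS] S. Kiriki, T. Soma, Takens' last problem and existence of non-trivial wandering domains, *Adv. Math.* 306 (2017), 524–588.

[LR] I. S. Labouriau, A. A. P. Rodrigues, On Takens' last problem: tangencies and time averages near heteroclinic networks, *Nonlinearity* 30 (2017), 1876–1910; arXiv:1606.07017.

[N] S. E. Newhouse, The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms, *Publ. Math. IHÉS* 50 (1979), 101–151.

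[PT] J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993.

[R] C. Robinson, Bifurcation to infinitely many sinks, *Comm. Math. Phys.* 90 (1983), 433–459.

[S] S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space II, *Amer. J. Math.* 80 (1958), 623–631.

[T] F. Takens, Orbits with historic behaviour, or non-existence of averages, *Nonlinearity* 21 (2008), T33–T36.
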